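\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Bireversible automata for lamplighter groups via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Francoeur's theorem that $A\wr\Z$ is generated by a bireversible automaton whenever $A$ is a non-trivial finite abelian group.
\end{abstract}

\maketitle

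\section{Introduction}

A \emph{Mealy automaton} $\M=(Q,L,\lambda,\rho)$ consists of a finite set of states $Q$, a finite alphabet $L$, an output map $\lambda\colon Q\times L\to L$ and a transition map $\rho\colon Q\times L\to Q$. It is \emph{invertible} when every $\lambda(q,\cdot)$ permutes $L$, and \emph{reversible} when every $\rho(\cdot,l)$ permutes $Q$. It is \emph{bireversible} when it has both properties and, in addition, $(\lambda,\rho)\colon Q\times L\to L\times Q$ is bijective.

Write $\N=\{0,1,2,\dots\}$. Started in a state $q$, the automaton turns a sequence $v\in L^{\N}$ into the sequence $\tau_q(v)$ given by
\[
\tau_q(v)_n=\lambda(q_n,v_n),\qquad\text{where } q_0=q \text{ and } q_{n+1}=\rho(q_n,v_n).
\]
For an invertible automaton, each $\tau_q$ is a permutation of $L^{\N}$.

\begin{defn}
The \emph{group generated by} an invertible automaton $\M$ is $G_{\M}=\langle \tau_q \mid q\in Q\rangle\leq\Sym(L^{\N})$.
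\end{defn}

Basic examples are the \emph{lamplighter groups} $A\wr\Z=\left(\bigoplus_{\Z}A\right)\rtimes\Z$, where $A$ is a finite abelian group and $\Z$ shifts the summands. Grigorchuk and \.{Z}uk \cite{GZ01} studied a two-state automaton generating $(\Z/2\Z)\wr\Z$, and Silva and Steinberg \cite{SiSt05} treated every $A$, but their automata are not bireversible.

Bireversible automata were found for $A=\Z/3\Z$ by Bondarenko, D'Angeli and Rodaro \cite{BDR16}, for $A=(\Z/2\Z)^2$ by Ahmed and Savchuk \cite{AS19}, and for all $A$ subject to a condition on the Sylow $2$-subgroup by Skipper and Steinberg \cite{SkSt20}. Francoeur \cite{Fra23} removed this condition.

\begin{thmx}[Francoeur]\label{thm:main}
If $A$ is a non-trivial finite abelian group, then $A\wr\Z$ is generated by a bireversible automaton.
\end{thmx}

Nowak, Oliynyk and Prokhorchuk \cite{NOP25} later gave a combinatorial treatment of another family, which is bireversible exactly when $|A|$ is odd. Caprace and Vast \cite{CV26} have recently constructed bireversible automata from affine arithmetic groups over function fields, a class that includes $F\wr\Z$ for $F$ a finite field.

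Our aim is a simpler proof of Theorem~\ref{thm:main}. The proof in \cite{Fra23} uses power series over the endomorphism ring of $A\times A$. It maps $A\wr\Z$ onto the automaton group by means of a presentation, reduces injectivity to the base group through two lemmas on normal subgroups, and finishes with a computation on rational series. None of these tools is needed here. We recognise the wreath product directly from one identity, Lemma~\ref{lem:key}, which holds because taking differences undoes taking partial sums.

We do keep two earlier ideas: viewing the states as affine maps, as in \cite{SiSt05,SkSt20,Fra23}, and taking $A\times A$ as the alphabet, as in \cite{Fra23}. Moreover, our use of differences to isolate the last term of a relation is the counterpart of Francoeur's step of clearing denominators and setting the variable equal to $1$.

Section~\ref{sec:machines} defines the automata and checks that they are bireversible. Section~\ref{sec:proof} identifies the groups they generate. No outside result is used.

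\section{Feistel machines}\label{sec:machines}

From now on, $A$ is a non-trivial finite abelian group, written additively. The automaton below adds the first coordinate of each letter to its state. It also copies that coordinate to the output, so that every step can be undone.

\begin{defn}
The \emph{Feistel machine} of $A$ is $\F(A)=(A,A\times A,\lambda,\rho)$, where
\[
\lambda(a,(b,c))=(a+c,\,b),\qquad \rho(a,(b,c))=a+b.
\]
\end{defn}

The name refers to the add-and-swap round of Feistel ciphers. When $2A=0$, this is Francoeur's twisted Cayley machine with its letters renamed by $(b,c)\mapsto(c,b+c)$.

\begin{prop}\label{prop:birev}
The automaton $\F(A)$ is bireversible.
\end{prop}
\begin{proof}
The map $\lambda(a,\cdot)$ is a swap followed by a translation, and $\rho(\cdot,(b,c))$ is a translation. From $((a+c,b),a+b)$ one recovers $b$, then $a$, then $c$. So $(\lambda,\rho)$ is an injection between two sets of size $|A|^3$, hence a bijection.
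\end{proof}

\section{Finite differences and lamplighter groups}\label{sec:proof}

\subsection{Sums and differences}

For $a\in A$, let $\bar a\in A^{\N}$ be the constant sequence with value $a$. Define additive maps $S,D\colon A^{\N}\to A^{\N}$ by
\[
(Sx)_n=x_0+\dots+x_{n-1},\qquad (Dx)_n=x_{n+1}-x_n,
\]
where $(Sx)_0=0$. Then $DSx=x$ and $D\bar a=0$.

We regard a sequence of letters of $\F(A)$ as an element $(x,y)$ of the abelian group $V=A^{\N}\times A^{\N}$, and we let $D$ act on both coordinates. Put $e_a=(\bar a,0)$, so that $a\mapsto e_a$ embeds $A$ in $V$.

\subsection{The group of a Feistel machine}

If $\F(A)$ starts in the state $a$ and reads $(x,y)$, its state after $n$ letters is $a+(Sx)_n$. Hence $\tau_a(x,y)=(\bar a+Sx+y,\,x)$, that is,
\begin{equation}\label{eq:affine}
\tau_a(v)=gv+e_a,\qquad\text{where } g(x,y)=(Sx+y,\,x).
\end{equation}
The map $g=\tau_0$ is additive and bijective, so it is an automorphism of $V$.

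\begin{lemma}\label{lem:key}
For all $a\in A$ and $n\geq0$, we have $D^ng^ne_a=e_a$. Consequently, $D^mg^ne_a=0$ for $m>n$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. If $g^ne_a=(x,y)$ satisfies $D^n(x,y)=(\bar a,0)$, then
\[
D^{n+1}g(x,y)=(D^nx+D^{n+1}y,\;D^{n+1}x)=(\bar a,0),
\]
which is the induction step. The second claim follows from $De_a=0$.
\end{proof}

\begin{thm}\label{thm:group}
The group $G_{\F(A)}$ is isomorphic to $A\wr\Z$.
\end{thm}
\begin{proof}
Let $t_w$ denote the translation of $V$ by $w$. By \eqref{eq:affine}, the group $G_{\F(A)}$ is generated by $g$ and the translations $t_{e_a}$. Since $gt_wg^{-1}=t_{gw}$, and since no non-trivial translation fixes $0$ whereas $g$ does, we have
\[
G_{\F(A)}\cong W\rtimes\langle g\rangle,\qquad\text{where } W=\Bigl\{\sum_i g^ie_{a_i} \Bigm| (a_i)\in\textstyle\bigoplus_{\Z}A\Bigr\}.
\]

Suppose that $\sum_{i=m}^n g^ie_{a_i}=0$ with $a_n\neq0$. After applying $g^{-m}$ and reindexing, we may take $m=0$. Applying $D^n$ then gives $e_{a_n}=0$ by Lemma~\ref{lem:key}, a contradiction.

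Thus $(a_i)\mapsto\sum_i g^ie_{a_i}$ is an isomorphism from $\bigoplus_{\Z}A$ to $W$, and it turns the shift into $g$. As $A\neq0$, the shift has infinite order, and so does $g$. Therefore $W\rtimes\langle g\rangle\cong A\wr\Z$.
\end{proof}

Proposition~\ref{prop:birev} and Theorem~\ref{thm:group} together prove Theorem~\ref{thm:main}.

\begin{rem}
The same argument identifies the groups of several earlier automata. Let $L$ be a finite abelian group with an automorphism $\theta$, and let $\iota\colon A\to L$ and $\pi\colon L\to A$ be homomorphisms such that $\kappa=\pi\iota$ is an automorphism of $A$. Consider the invertible automaton
\[
\lambda(a,l)=\iota(a)+\theta(l),\qquad \rho(a,l)=a+\pi(l).
\]
Define $S$ and $D$ on $L^{\N}$ as above, and let $\theta,\iota,\pi$ act term by term. Then $\tau_a(v)=gv+e_a$, where now $g=\theta+\iota\pi S$ and $e_a$ is the constant sequence with value $\iota(a)$. Since $D^{n+1}g=\theta D^{n+1}+\iota\pi D^n$, induction gives $D^ng^ne_a=e_{\kappa^n(a)}$. As $\iota$ and $\kappa$ are injective, the proof of Theorem~\ref{thm:group} shows that the automaton generates $A\wr\Z$. This covers:
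\begin{itemize}
\item the Cayley machine of \cite{SiSt05}, with $L=A$ and $\theta=\iota=\pi=\mathrm{id}$;
\item the automaton of \cite{NOP25}, with $L=A$, $\theta=\iota=\mathrm{id}$ and $\pi=-\mathrm{id}$;
\item the twisted Cayley machine of \cite{Fra23}, with $L=A\times A$, $\theta(b,c)=(b,b+c)$, $\iota(a)=(a,a)$ and $\pi(b,c)=c$.
\end{itemize}
\end{rem}

\end{document}
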